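\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\om}{\omega}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\Ham}{\operatorname{Ham}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Essential extrema and Hofer minimality from one moduli space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lalonde's theorem that a Hamiltonian path on a weakly
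monotone manifold minimises Hofer length when its fixed extrema are essential
in the Floer complex. Minimality in the homotopy class comes from counting the
ends of a single one-dimensional moduli space. No field theory, Seidel or
Piunikhin--Salamon--Schwarz isomorphism, or spectral invariant is used. We also
show that, outside the aspherical case, the published statement needs a
condition on the degrees of the extrema.
\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a Hamiltonian on a closed weakly monotone symplectic manifold
$(M^{2n},\om)$, with a maximum and a minimum that do not move in time. Theorem
3.1 of Lalonde \cite{L} says that if these two points are essential for Floer
homology, then the flow of $H$ has least Hofer length in its homotopy class,
and among all paths with the same ends when $M$ is aspherical. Lalonde derives
this from the composition theorem of a field theory, the invertibility of the
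Seidel map, and area computations in fibrations glued along their monodromies.
Our subject is the minimality theorem. We neither use nor reprove the
composition theorem.

The idea of the proof is as follows. Consider planes that solve a Floer-type
equation and converge to the maximum. For the obvious equation, the constant
plane is the only solution. A homotopic path with smaller positive length gives
a second equation, with the same end, that has no solution. So, as the first
equation is deformed into the second, a plane must break, and this puts the
maximum in the boundary of some generator. An essential generator occurs in no
boundary.

One correction to the statement is unavoidable. The definition of
``essential'' in \cite{L} allows a homology class of any degree, and in that
generality the assertion about homotopy classes is false.

\begin{example}
Rotate $S^2$ by two and a half turns. The Floer differential vanishes, so both
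poles are essential. But the path is homotopic to the rotation by half a turn,
which is shorter. The details are in Section~\ref{se:degree}.
\end{example}

For that assertion we therefore require the two generators to have degree
$2n$. This holds if they are essential for the fundamental class. It also holds
if they are under-twisted, as in the applications in \cite{L}. When the fixed
extrema are unique, it is necessary for the conclusion
(Corollary~\ref{cor:sharp}). The aspherical assertion is proved exactly as
stated in \cite{L}.

The shortest earlier route that we know is through spectral invariants
\cite[Theorem III and Proposition 4.2]{O1}. It is quick once those invariants
have been constructed and shown to depend only on the homotopy class of the
path. The construction uses the identification of Floer homology with quantum
homology. The homotopy invariance uses either continuity, properties of the
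action spectrum and the spectrality theorem \cite{O2,U}, or the naturality of
that identification \cite[Chapter 12]{MS}. All of this is dropped here. What
remains is the computation of a constant solution, a step that \cite{O1} also
needs, and one cobordism. In the aspherical case we follow Kerman and Lalonde
\cite[Section 3]{KL}, but compare differences of actions. This removes their
appeal to Schwarz's theorem \cite{Sc} that Hamiltonian loops preserve the
normalised action.

The tools themselves are not new. The use of essential extrema is due to
Polterovich \cite[Chapter 13]{P} and Schwarz \cite{Sc}. The planes are those of
\cite{PSS}, and our cobordism is the usual one for a change of auxiliary data,
read at a single generator. The zero-energy argument is adapted from
\cite[Proposition 5.2]{KL}. The link between Hofer length and curvature comes
from Polterovich and Entov \cite{P,E}. The closest work is that of Kerman
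\cite{K}, who turns a shorter path into an equation of small curvature for the
same planes. He pairs them with planes in the opposite direction to find
periodic orbits, for paths whose length is below the bubbling threshold.

Section~\ref{se:caps} fixes the notation and states the standard analysis.
Section~\ref{se:main} contains the proof. Section~\ref{se:degree}, which the
proof does not use, discusses the degree condition.

\section{Floer caps}\label{se:caps}

\subsection{The complex}

Throughout, $M$ is closed, connected and weakly monotone: no spherical class
has $\om>0$ and $3-n\le c_1<0$. Set $\iota_{X_H}\om=-dH$ and let $\phi^H_t$ be
the flow of $H$. The inverse path is generated by
$\bar H_t=-H_t\circ\phi^H_t$. Hamiltonians that generate paths are normalised
to have mean zero at each time. The positive length and the Hofer length are
\[
\Ll^+(H)=\int_0^1\max_M H_t\,dt,\qquad \Ll(H)=\Ll^+(H)+\Ll^+(\bar H).
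\]
A \emph{fixed maximum} is a point at which every $H_t$ attains its global
maximum, and similarly for minima. We take all Hamiltonians, including
$\bar H$, to be $1$-periodic, reparametrising time if necessary. This does not
change lengths, fixed extrema or homotopy classes.

We use the complex $FC(H)$ of Hofer and Salamon \cite{HS}. A generator is a
pair $x=(\ga,v)$, where $\ga$ is a contractible $1$-periodic orbit and $v$ is a
capping disc, taken up to spheres on which $\om$ and $c_1$ vanish. Its action
is
\[
\Aa_H(x)=\int_0^1H_t(\ga(t))\,dt-\int v^*\om .
\]
Its degree $|x|$ is the Conley--Zehnder index, normalised to equal the Morse
index for $C^2$-small Morse functions. Chains are rational sums with finitely
many terms above each action level. For an $\om$-compatible almost complex
structure $J$, the coefficient $\langle\p y,x\rangle$ is the signed count of
index one trajectories $\p_su+J(\p_tu-X_H)=0$ from $y$ to $x$, up to
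translation.

\emph{Floer-generic} means that the complex is formed with a regular pair
$(H,J)$ in the sense of \cite{HS}. For such a pair the contractible orbits are
nondegenerate, the trajectories are cut out transversally, and the following
holds.
\begin{enumerate}
\item[(R)] Every nonconstant $J$-holomorphic sphere has $c_1\ge0$. Those with
$c_1=0$ lie in the images of countably many smooth maps from manifolds of
dimension $2n-4$. They miss the orbits and the trajectories of index at most
$2$.
\end{enumerate}
Here $J$ is independent of $t$, as in \cite{HS}. For time-dependent $J$, see
the remark after Proposition~\ref{prop:key}.

\begin{definition}
A generator $x$ is \emph{essential} if, for some Floer homology class, $x$ has
nonzero coefficient in every cycle that represents this class.
\end{definition}

\begin{lemma}\label{le:essential}
If $x$ is essential, then $\langle\p y,x\rangle=0$ for every generator $y$.
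\end{lemma}

\begin{proof}
Otherwise $x$ could be removed from any cycle by subtracting a rational
multiple of $\p y$.
\end{proof}

\subsection{Caps and their energy}

\begin{definition}
A \emph{cap datum} for $H$ is a pair $D=(F,G)$ of smooth functions on
$\R\times S^1\times M$ that equals $(0,0)$ for $s\ll0$ and $(0,H)$ for $s\gg0$.
Its \emph{curvature} is
\[
R=\p_sG-\p_tF+\om(X_F,X_G),
\]
and we put $\kappa(D)=\iint\max_M R_{s,t}\,ds\,dt$. A \emph{$D$-cap} of
$x=(\ga,v)$ is a smooth map $u\colon\C\to M$ such that, in the coordinates
$z=e^{2\pi(s+it)}$,
\[
\p_su-X_F+J(\p_tu-X_G)=0,\qquad
E(u):=\iint|\p_su-X_F|^2\,ds\,dt<\infty,
\]
the loops $u(s,\cdot)$ converge to $\ga$ as $s\to+\infty$, and $u$ represents
the capping $v$.
\end{definition}

\begin{lemma}\label{le:energy}
Every $D$-cap $u$ of $x$ satisfies $0\le E(u)\le\kappa(D)-\Aa_H(x)$.
\end{lemma}

\begin{proof}
By the equation,
\begin{align*}
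|\p_su-X_F|^2&=\om(\p_su-X_F,\p_tu-X_G)\\
&=\om(\p_su,\p_tu)-\p_s\big(G(u)\big)+\p_t\big(F(u)\big)+R(u).
\end{align*}
Integration gives $E(u)=-\Aa_H(x)+\iint R(u)\,ds\,dt$.
\end{proof}

\subsection{The standard analysis}

Let $D^\la$, $0\le\la\le1$, be a smooth family of cap data for $H$ that agree
outside a bounded range of $s$. Let $\Ww(x)$ be the space of pairs $(\la,u)$
such that $u$ is a $D^\la$-cap of $x$. By Lemma~\ref{le:energy}, the energy is
bounded on $\Ww(x)$. We use the four basic theorems on the Floer equation in
the following form. See \cite{F,HS,PSS,Sa}, together with
\cite[Chapter 8]{MS} and \cite[Section 2]{K} for the zeroth order term $X_F$,
and \cite{FH} for the signs.

\begin{enumerate}
\item[(A1)] \emph{Index.} The linearised operator at a cap of $x$ is Fredholm
of index $2n-|x|$. Elements of its kernel decay exponentially as
$s\to+\infty$.

\item[(A2)] \emph{Transversality.} After an arbitrarily small perturbation of
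the family that fixes $D^0$ and $D^1$, the part of each $\Ww(x)$ over
$0<\la<1$ is a transversally cut out oriented manifold of dimension
$2n+1-|x|$. On it, the map $(\la,u,z)\mapsto u(z)$ can also be made transverse
to countably many given smooth maps into $M$.

\item[(A3)] \emph{Compactness.} Every sequence in $\Ww(x)$ has a subsequence
that converges to a cap followed by finitely many nonstationary Floer
trajectories. Finitely many trees of $J$-holomorphic spheres may be attached to
the cap, the trajectories or the orbits. The energies of the pieces add up to
the limit of the energies. The indices of the cap and the trajectories, plus
twice the Chern numbers of the spheres, add up to $2n-|x|$. If the limit is a
cap alone, the convergence takes place in $\Ww(x)$.

\item[(A4)] \emph{Gluing.} Suppose that (A2) holds, $|x|=2n$ and $|y|=2n+1$. A
point of $\Ww(y)$ with $0<\la<1$, followed by a trajectory from $y$ to $x$, is
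the limit of exactly one end of $\Ww(x)$. Up to a universal sign, the sign of
this end is the product of the signs of the two pieces.
\end{enumerate}

\section{From essential extrema to minimal length}\label{se:main}

For a fixed extremum $P$, let $x_P$ be the constant orbit at $P$ with the
constant capping. Note that a fixed minimum of $H$ is a fixed maximum of
$\bar H$.

\begin{theorem}\label{thm:main}
Let $(M^{2n},\om)$ be closed and weakly monotone, and let $H$ be a
Floer-generic Hamiltonian with a fixed maximum $P$ and a fixed minimum $Q$.
Suppose that $x_P$ is essential in $FC(H)$ and that $x_Q$ is essential in
$FC(\bar H)$. Let $K$ be any Hamiltonian with $\phi^K_1=\phi^H_1$. Then
$\Ll(H)\le\Ll(K)$ in each of the following cases:
\begin{enumerate}
\item these two generators have degree $2n$, and the paths $\phi^K_t$ and
$\phi^H_t$ are homotopic in $\Ham(M,\om)$ with fixed ends;
\item $\om$ vanishes on $\pi_2(M)$.
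\end{enumerate}
\end{theorem}

The extrema need not be unique, and they may be degenerate critical points of
the functions $H_t$.

\subsection{Homotopic paths}

\begin{prop}\label{prop:key}
Let $H$ be Floer-generic, with a fixed maximum $P$ such that $|x_P|=2n$.
Suppose that $\phi^K_t$ is homotopic to $\phi^H_t$ with fixed ends and that
$\Ll^+(K)<\Ll^+(H)$. Then $\langle\p y,x_P\rangle\ne0$ for some generator $y$.
\end{prop}

\begin{proof}
Write $x=x_P$, so that $\Aa_H(x)=\Ll^+(H)$. Fix a smooth nondecreasing function
$\beta$ with $\beta(s)=0$ for $s\le0$ and $\beta(s)=1$ for $s\ge1$.

\medskip\noindent
(A) \emph{A datum with exactly one cap.} The datum $D^0=(0,\beta H)$ has
curvature $\beta'H$, so $\kappa(D^0)=\Aa_H(x)$. By Lemma~\ref{le:energy}, a
$D^0$-cap of $x$ has $\p_su=0$, and hence $u\equiv P$. This constant map is
indeed a cap, since $dH_t(P)=0$.

The linearised equation at this map is the cap equation in the symplectic
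vector space $T_PM$ for the datum $(0,\beta h)$, where
$h_t(\xi)=\frac12d^2H_t(P)(\xi,\xi)\le0$. An element $\xi$ of the kernel decays
exponentially, so $\int\xi^*\om_P=0$ by Stokes' theorem. The computation in
Lemma~\ref{le:energy} then gives
\[
\iint|\p_s\xi|^2\,ds\,dt=\iint\beta'(s)\,h_t(\xi)\,ds\,dt\le0,
\]
and so $\xi=0$. The linearised operator has index $0$ by (A1), and is therefore
invertible.

\medskip\noindent
(B) \emph{A datum with no cap.} The loop $\phi^K_t(\phi^H_t)^{-1}$ is
contractible. Choose a smooth family of loops $t\mapsto g_{s,t}$ in
$\Ham(M,\om)$ that equals this loop for $s\le1$ and the identity for $s\ge2$.
Put $\psi_{s,t}=g_{s,t}\phi^H_t$ and define functions $F,G$ of mean zero by
\[
\p_s\psi=X_F\circ\psi,\qquad\p_t\psi=X_G\circ\psi .
\]
The pair $(F,G)$ is periodic in $t$. It equals $(0,K)$ for $s\le1$ and $(0,H)$
for $s\ge2$. Equality of the mixed derivatives of $\psi$ gives Banyaga's
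identity \cite{B}
\[
0=\p_sX_G-\p_tX_F+[X_F,X_G]=X_R,
\]
where $R$ is the curvature of $(F,G)$. Each $R_{s,t}$ is thus constant on $M$.
It also has mean zero, so $R=0$. Hence $D^1=(F,\beta G)$ is a cap datum for $H$
with curvature $\beta'K$, and
\[
\kappa(D^1)=\Ll^+(K)<\Aa_H(x).
\]

\medskip\noindent
(C) \emph{The cobordism.} Join $D^0$ to $D^1$ linearly and perturb the family
as in (A2), making the evaluation maps transverse to the maps in (R). The
number $\kappa(D^\la)$ depends continuously on $\la$. So, by
Lemma~\ref{le:energy}, $\Ww(x)$ is empty near $\la=1$.

By the same lemma, the energy tends to $0$ along any sequence in $\Ww(x)$ with
$\la\to0$. No sphere or trajectory can split off from such a sequence, so it
converges to the constant cap. By (A) and the implicit function theorem,
$\Ww(x)$ is then a $1$-manifold with exactly one boundary point.

Now consider a limit as in (A3) with $0<\la<1$. Its cap lies in some $\Ww(y)$,
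of dimension $d\ge0$. Its trajectories have indices $i_1,\dots,i_k\ge1$. Its
spheres have nonnegative Chern numbers, with sum $c$. Additivity of the index
gives
\[
d+i_1+\dots+i_k+2c=1 .
\]
Hence every sphere has $c_1=0$. By (R), such spheres miss the orbits and these
trajectories. They also miss the cap, by transversality, because
$(d+2)+(2n-4)<2n$. So there are no spheres. Either the limit lies in $\Ww(x)$,
or $d=0$, $k=1$ and it is one of the broken pairs in (A4).

Adding these pairs makes $\Ww(x)$ a compact oriented $1$-manifold. In
particular there are finitely many of them. For each $y$ that occurs in such a
pair, let $m(y)$ be the signed count of $\Ww(y)$. The signed count of the
boundary of a compact oriented $1$-manifold is zero, so
\[
\sum_y m(y)\,\langle\p y,x\rangle=\pm1 .
\]
Some $\langle\p y,x\rangle$ is therefore nonzero.
\end{proof}

\begin{remark}
Suppose that no spherical class has $\om>0$ and $2-n\le c_1<0$, as when $M$ is
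monotone or aspherical. Then one may equally form the complex with a generic
family $J_t$. Extend it to a generic family $J_z$, $z\in\C$, independent of
$\la$. Spheres still have $c_1\ge0$, and those with $c_1=0$ sweep out a set of
codimension $4$ in $\C\times M$. The graphs of the caps in (C) miss this set,
and the proof is otherwise unchanged.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main} in case (1)]
Lemma~\ref{le:essential} and Proposition~\ref{prop:key} give
$\Ll^+(H)\le\Ll^+(K)$. The inverse paths are homotopic too, so in the same way
$\Ll^+(\bar H)\le\Ll^+(\bar K)$. Add the two inequalities.
\end{proof}

We used only that $x_P$ and $x_Q$ occur in no boundary. This is automatic when
there are no generators of degree $2n+1$, as in the Floer-generic case of
\cite[Corollary 3.3]{L}.

\subsection{End of the proof: the aspherical case}

Assume that $\om$ vanishes on $\pi_2(M)$. Then there are no nonconstant
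holomorphic spheres, the action does not depend on the capping, and $J$ may
depend on $t$. We need two standard properties of the complex.

\begin{enumerate}
\item[(B1)] \emph{Continuation} \cite{F,HS}. For regular pairs $(H^0,J^0)$ and
$(H^1,J^1)$ there is a chain map $FC(H^0)\to FC(H^1)$ that induces an
isomorphism in homology and raises the action by at most
$\int_0^1\max_M(H^1_t-H^0_t)\,dt$.

\item[(B2)] \emph{Change of variables} \cite[Sections 2 and 4]{Se}. Let
$\phi^K_1=\phi^H_1$ and $g_t=\phi^K_t(\phi^H_t)^{-1}$. The substitution
$(g\ga)(t)=g_t(\ga(t))$ preserves contractibility and lifts to capped loops. It
carries the orbits, trajectories and linearised operators of $(H,J)$ to those
of $(K,g_*J)$. It thus identifies the two complexes, generator by generator, up
to signs and a shift of degree.
\end{enumerate}

\begin{lemma}\label{le:bound}
An essential generator of $FC(K)$ has action at most $\Ll^+(K)$.
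\end{lemma}

\begin{proof}
Let $f$ be a $C^2$-small Morse function. Its $1$-periodic orbits are its
critical points, so their actions are at most $\max f$. By (B1), every homology
class of $FC(K)$ has a representative whose generators all have action at most
$\Ll^+(K)+\max f-\min f$. An essential generator occurs in one of these
representatives. Now let $f\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} in case (2)]
Put $p(t)=\phi^K_t(P)=g_t(P)$ and $q(t)=\phi^K_t(Q)=g_t(Q)$. By (B2), the orbit
$p$ with a suitable capping is essential in $FC(K)$. So Lemma~\ref{le:bound}
gives
\[
\Aa_K(p)\le\int_0^1\max_MK_t\,dt .
\]
The Hamiltonian $-K_{1-t}$ generates the path $\phi^K_{1-t}(\phi^K_1)^{-1}$,
and so has the same time-one map as $\bar H$. Its orbit through $Q$ is
$q(1-t)$, whose action is $-\Aa_K(q)$. The same argument, applied to $\bar H$
and this Hamiltonian, gives
\[
-\Aa_K(q)\le-\int_0^1\min_MK_t\,dt .
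\]
Finally, we have
\[
d\Aa_H(\ga)\xi=\int_0^1\om(\dot\ga-X_H,\xi)\,dt,\qquad
\p_t(g\ga)-X_K=dg_t(\dot\ga-X_H).
\]
Since $g_t$ is symplectic, $\Aa_K(g\ga)-\Aa_H(\ga)$ has zero differential. It
is therefore constant on the connected space of contractible loops, and
\[
\Ll(H)=\Aa_H(P)-\Aa_H(Q)=\Aa_K(p)-\Aa_K(q)\le\Ll(K).\qedhere
\]
\end{proof}

\section{The degree condition}\label{se:degree}

This last section compares case (1) of Theorem~\ref{thm:main} with the
statement in \cite{L}.

\begin{prop}
Case (1) of Theorem~\ref{thm:main} fails on $S^2$ if the condition on the
degrees is omitted.
\end{prop}

\begin{proof}
Let $h$ be the height function, scaled so that its flow makes one turn in unit
time, and let $H=\frac52h$. The time-one map is a half turn. Its only fixed
points are the poles, and they are nondegenerate. So $(H,J_t)$ is regular for
generic $J_t$ \cite{FHS}. At both poles $\det(1-d\phi^H_1)>0$. All generators
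therefore have degrees of the same parity, and $\p=0$. Hence every generator is
essential, for its own class. The same holds for $\bar H=-H$.

Two full turns form a contractible loop in $SO(3)$. So the path of $H$ is
homotopic to that of $K=\frac12h$, while $\Ll(H)=5\Ll(K)$.
\end{proof}

In this example $x_P$ and $x_Q$ have degree $6$. The example persists under
$C^2$-small perturbations of $H$ that keep the poles critical, so it is not
caused by a lack of genericity.

A fixed extremum is \emph{under-twisted} if, for each $T\in(0,1]$, every
trajectory of the linearised flow that closes up at time $T$ is constant on
$[0,T]$. The next fact is standard (see \cite[Section 2.1]{KL}). We include a
proof that allows degenerate Hessians.

\begin{lemma}\label{le:twist}
If $H$ is Floer-generic and $P$ is an under-twisted fixed maximum, then
$|x_P|=2n$.
\end{lemma}

\begin{proof}
Identify $T_PM$ with $\C^n$ and let $S_t\le0$ be the Hessian of $H_t$ at $P$.
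For $0\le T\le1$, consider the self-adjoint operator
$A_T=i\p_t+\mathbf 1_{[0,T]}(t)S_t$ on loops in $\C^n$. Its eigenvalues, listed
in order and with multiplicity, are continuous nonincreasing functions of $T$.
By hypothesis, $\ker A_T$ consists of the constants $v$ with $S_tv=0$ for
$0<t<T$. So $\ker A_T\subset\ker A_{T'}$ for $T'<T$.

Let $\mu(T)$ be the eigenvalue that is the first positive one at $T=0$. Suppose
that it first vanishes at $T$. Then, for $T'$ slightly smaller, $A_{T'}$ has
more than $\dim\ker A_T$ eigenvalues near $0$, which contradicts continuity.
Hence $\mu(1)>0$.

Fix $0<\eps<\mu(1)$. No $A_T$ has an eigenvalue in $(0,\eps]$, and $A_1$ is
invertible by nondegeneracy. So the operators $A_T-\eps$, followed by $A_1-r$
for $\eps\ge r\ge0$, join $i\p_t-\eps$ to $A_1$ through invertible operators.
The Conley--Zehnder index of the associated symplectic paths is constant along
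this family. The first operator belongs to a maximum of a small Morse function,
which has degree $2n$.
\end{proof}

\begin{cor}\label{cor:sharp}
Let $H$ be Floer-generic, with a unique fixed maximum $P$ and a unique fixed
minimum $Q$, and suppose that no $H_t$ is constant. Assume that $x_P$ and $x_Q$
are essential in $FC(H)$ and $FC(\bar H)$ respectively. Then the path of $H$
minimises length in its homotopy class if and only if both generators have
degree $2n$.
\end{cor}

\begin{proof}
Sufficiency is Theorem~\ref{thm:main}. For necessity we use
\cite[Theorem 1.6]{LM}. It says that a path with nonvanishing velocity and
finitely many fixed extrema, which is a local minimum of length among paths
with the same ends, has a fixed maximum and a fixed minimum at which the
linearised flow has no nonconstant closed trajectory in time less than $1$.
Nondegeneracy excludes such trajectories at time $1$. So $P$ and $Q$ are
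under-twisted for $H$. The linearised flow of $\bar H$ at $Q$ is inverse to
that of $H$, so $Q$ is under-twisted for $\bar H$ as well. Now apply
Lemma~\ref{le:twist} to $H$ and to $\bar H$.
\end{proof}

\end{document}
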